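\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Explicit systems of parameters\\ for the invariants of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\ge 3$ we give formulas for a homogeneous system of parameters
of the algebra of invariants of the binary form of degree $n$. Its degrees
are less than $2n^3+2n^2$. A variant with larger degrees applies to any
number of forms, and works in all characteristics at once.
\end{abstract}

\section{Introduction}
{\bf One form}\\[1pt]
Let $K$ be an algebraically closed field, let $V_n$ be the space of forms
$f=\sum a_ix^{n-i}y^i$ over $K$, and let $\oo(V_n)^{\SL}$ be the algebra of
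invariants. Homogeneous invariants form a {\it system of parameters} (hsop)
when they are algebraically independent and $\oo(V_n)^{\SL}$ is a finite
module over the ring that they generate. For $n\ge3$ a hsop has $n-2$
elements.

Hilbert \cite{Hi} proved in 1893 that such systems exist. His proof, like
later existence proofs, takes general elements in spaces of invariants, and
leaves the problem of writing a system down. As far as we know this has been
done only for $n\le10$. The cases $n\le 6$ are classical \cite{GY}. For $n=7$
see Dixmier \cite{Di7}, for $n=8$ Shioda \cite{Sh}, and for $n=9,10$, where
the proofs use a computer, Brouwer \& Popoviciu \cite{BP9,BP10}. For $n$
divisible by $4$, Dixmier \cite{Di} proposed a formula for a hsop, with
degrees $2,3,\ldots,n-1$. That proposal is still a conjecture, cf.\
Abdesselam \cite{Ab}. More is known about the degrees alone
\cite{Di,BDP}. In particular, Han \cite{Han} determined which lists of
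degrees, all at least $4n^3$, belong to some hsop.

Here we solve the problem for all $n$. Call a form {\it stable} when it is
nonzero and all its roots have multiplicity less than $n/2$.

\begin{proposition}\label{one}
Let $n\ge3$, and let $K$ have characteristic $0$ or $p>n$. The invariants
$h_3,h_4,\ldots,h_n$ defined in Section \ref{single} form a hsop of
$\oo(V_n)^{\SL}$. The degree $d_r$ of $h_r$ is the least multiple of
$2(r-1)(r-2)$ that is at least $2n^3$. For a stable form $f$, the largest
$r$ with $h_r(f)\ne0$ is the number of distinct roots of $f$.
\end{proposition}

Thus the $h_r$ are invariant analogues of the subdiscriminants of a
polynomial. Their degrees are far larger than those proposed by Dixmier, and
we do not prove his conjecture. For a system that counts the roots in this
way, the order $n^3$ cannot be lowered (Proposition \ref{lower}).

\medskip\noindent
{\bf Several forms, any characteristic}\\[1pt]
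For the joint invariants of several forms, explicit systems are known in
small cases, see for example \cite{BPhd,Sha}. We treat the general case.

\begin{proposition}\label{several}
Let $V=V_{n_1}\oplus\cdots\oplus V_{n_s}$, where all $n_a\ge1$ and
$\sum n_a\ge3$. The $\dim V-3$ polynomials with integer coefficients defined
in Section \ref{joint} form a hsop of $\oo(V)^{\SL}$, whatever the
characteristic of $K$.
\end{proposition}

The case $V_n\oplus V_1$ is that of the algebra of covariants. Apart from
trivial summands and the modules $V_1$, $V_2$, $V_1\oplus V_1$, the
proposition covers all representations of $\SL(\mathbb{C})$. We give no
polynomial bound for the degrees in this generality. For a single form we
obtain degrees below $2n^5$ in each characteristic
(Proposition \ref{charp}).

\medskip\noindent
{\bf Graphs}\\[1pt]
Our invariants are symmetrized graph monomials in the roots. These go back
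to Sylvester and Petersen, see Sabidussi \cite{Sa}, and Mulay \cite{Mu} has
results on their nonvanishing. The closest earlier argument is that of Han
\cite[\S2.2]{Han}. Given a form $f$, he builds an invariant that is nonzero
at $f$, using brackets that force a permutation to respect the classes of
equal roots, and further brackets that equalize the degrees. Both devices
occur below. His invariant depends on the position of the roots of $f$. Ours
depend on the multiplicities only, and have no zeros among the forms with
these multiplicities. Adding polynomials of equal level to reduce the number
of equations is familiar from Schmitt \& Vogel \cite{SV}.

\section{Finding the invariants}\label{finding}
Write $f=\ell_1\cdots\ell_n$ with $\ell_u=\alpha_ux+\beta_uy$, and put
$[uv]=[\ell_u\ell_v]=\alpha_u\beta_v-\alpha_v\beta_u$. Consider an integer
polynomial in these brackets that is symmetric in the $\ell_u$ and
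homogeneous of degree $d$ in each of them. By the theorem on symmetric
functions it is an integer polynomial in $a_0,\ldots,a_n$, homogeneous of
degree $d$. It is an invariant over every field (cf.\ \cite[\S4]{KR}). The
same holds for several forms, with one symmetric group and one degree for
each form.

A nonzero form can be written as $\lambda_1^{m_1}\cdots\lambda_r^{m_r}$, with
pairwise nonproportional linear forms $\lambda_i$ and
$m_1\ge\cdots\ge m_r\ge1$. The partition $\mu=(m_1,\ldots,m_r)$ of $n$ is its
{\it type}. We call $\mu$ {\it stable} when $m_1<n/2$. Then $r\ge3$. For even
$n$ we also need the partition $\eps=(n/2,n/2)$.

\subsection{The invariant of a partition}
A system of {\it exponents of degree $d$} for $\mu$ consists of integers
$e_{ij}=e_{ji}$, for distinct $i,j\in\{1,\ldots,r\}$, such that
\begin{itemize}
\item[(E1)] $\sum_{j\ne i}e_{ij}=dm_i$ for all $i$,
\item[(E2)] $e_{ij}\ge m_im_j$,
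\item[(E3)] $e_{ij}$ depends only on the values $m_i$ and $m_j$, and is even
when $m_i=m_j$.
\end{itemize}

Given such exponents, cut $\{1,\ldots,n\}$ into consecutive intervals
$B_1,\ldots,B_r$ of sizes $m_1,\ldots,m_r$, called {\it blocks}. Join any two
vertices in different blocks by one edge. Then take $e_{ij}-m_im_j$ further
edges between $B_i$ and $B_j$, for all $i<j$, listed in the lexicographic
order of $(i,j)$. By (E1), precisely $m_i(d-n+m_i)$ of them have an end in
$B_i$. Attach these ends to the vertices of $B_i$ in cyclic order. The result
is a regular multigraph of valency $d$, with $e_{ij}$ edges between $B_i$ and
$B_j$ and none inside a block.

Let $g_{uv}$ be the number of edges joining $u$ and $v$, and put
\[
H_\mu=\sum_{\sigma\in S_n}\ \prod_{u<v}\,[\sigma(u)\sigma(v)]^{g_{uv}}.
\]
This is an invariant of degree $d$. Let $W_\mu\le S_n$ be the group of the
permutations that map blocks onto blocks.

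\begin{lemma}\label{value}
Let $\mu$ have $r$ parts, and let $f$ be a nonzero form with at most $r$
distinct roots. If $f$ does not have type $\mu$, then $H_\mu(f)=0$. If
$f=\prod\lambda_i^{m_i}$ has type $\mu$, then
\[
H_\mu(f)=|W_\mu|\prod_{i<j}\,[\lambda_i\lambda_j]^{e_{ij}}.
\]
\end{lemma}
\begin{proof}
Choose the $\ell_u$ so that proportional factors are equal. A term of $H_\mu$
places the $n$ factors on the $n$ vertices. Since vertices in different
blocks are adjacent, the term vanishes when some factor occurs in two blocks.
There are $r$ blocks and at most $r$ different factors. So in a nonzero term
each block carries all copies of a single factor, and $f$ has type $\mu$.

If $f$ has type $\mu$, there are $|W_\mu|$ such terms. Each equals
$\prod_{i<j}[\lambda_{\tau(i)}\lambda_{\tau(j)}]^{e_{ij}}$ for some
$\tau\in S_r$ with $m_{\tau(i)}=m_i$ for all $i$. By (E3) we have
$e_{ij}=e_{\tau(i)\tau(j)}$. Since the parts are in decreasing order, $\tau$
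can reverse a pair $i<j$ only when $m_i=m_j$, and then $e_{ij}$ is even.
Hence all these terms are equal.
\end{proof}

\subsection{The exponents}
The equations (E1) have a positive rational solution in closed form.

\begin{lemma}\label{rational}
Let $m_1,\ldots,m_r$ be positive rational numbers with sum $n$, and suppose
that all $\delta_i=n-2m_i$ are positive. Put
\[
S=1+\sum_i\frac{m_i}{\delta_i},\qquad
\xi_{ij}=\frac{m_im_j}{S}\Bigl(\frac1{\delta_i}+\frac1{\delta_j}\Bigr).
\]
Then $\sum_{j\ne i}\xi_{ij}=m_i$ for all $i$.
\end{lemma}
\begin{proof}
We have $\sum_{j\ne i}m_j/\delta_i=(n-m_i)/\delta_i=1+m_i/\delta_i$. Adding
$\sum_{j\ne i}m_j/\delta_j$ gives $S$.
\end{proof}

Clearing denominators for all $\mu$ at once would lead to very large degrees.
Instead we round, in a way that treats equal parts equally.

\begin{lemma}\label{exponents}
Let $\mu$ be a stable partition of $n$ with $r$ parts. Put $t=(r-1)(r-2)$,
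and let $d=tN$, where $N$ is an even integer and $d\ge2n^3$. Then formulas
\eqref{c1}, \eqref{c2}, \eqref{c3} below define exponents of degree $d$
for $\mu$.
\end{lemma}
\begin{proof}
Note that $t$ is even, $t<n^2$ and $N>2n$. Use the notation of Lemma
\ref{rational}, and put $\delta=\delta_1$. Since
$1\le\delta\le\delta_i\le n-2$, we have
\begin{equation}\label{bounds}
S\le 1+\frac n\delta,\qquad \xi_{ij}\ge\frac{2m_im_j}{(n-2)S}.
\end{equation}
In each of the three cases the formula shows that $e_{ij}$ depends only on
$m_i$ and $m_j$. We check the other conditions.

\medskip\noindent
Case 1: $m_1\le n/3$. Put $u_{ij}=\lfloor N\xi_{ij}\rfloor$,
$w_i=Nm_i-\sum_{j\ne i}u_{ij}$, $w=\sum_i w_i$ and
\begin{equation}\label{c1}
e_{ij}=tu_{ij}+(r-1)(w_i+w_j)-w.
\end{equation}
The identity
\begin{equation}\label{rowsum}
\sum_{j\ne i}\bigl((r-1)(w_i+w_j)-w\bigr)=tw_i,
\end{equation}
valid for any numbers $w_1,\ldots,w_r$ with sum $w$, gives (E1). The number
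$w=Nn-2\sum_{i<j}u_{ij}$ is even, and $w_i=w_j$ when $m_i=m_j$. This gives
(E3).

Here $S\le4$, so \eqref{bounds} yields $N\xi_{ij}>m_im_j$ and
$u_{ij}\ge m_im_j$. The integer $w_i$ is a sum of $r-1$ fractional parts, so
$0\le w_i\le r-2$. Therefore
\[
e_{ij}\ge tm_im_j-\sum_{k\ne i,j}w_k\ge tm_im_j-(r-2)^2\ge(r-2)m_im_j,
\]
and (E2) holds.

\medskip\noindent
Case 2: $m_1>n/3$ and $m_1>m_2$. Then $m_1\ge2$ and $n\ge5$. Put
$N'=N-n/\delta$, so that $N/2<N'<N$. For $i,j\ge2$ put
$u_{ij}=\lfloor N'\xi_{ij}\rfloor$ and
\begin{equation}\label{c2}
c=N\delta-2\!\sum_{2\le i<j}\!u_{ij},\qquad e_{ij}=tu_{ij}+c,\qquad
e_{1i}=dm_i-\sum_{j\ne1,i}e_{ij}.
\end{equation}
There are $t/2$ pairs $2\le i<j$, so $\sum_{2\le i<j}e_{ij}=d\delta/2$. Hence
$\sum_{i\ge2}e_{1i}=d(n-m_1)-d\delta=dm_1$, and (E1) holds. Since $t$ and $c$
are even, (E3) holds.

By Lemma \ref{rational} we have $\sum_{2\le i<j}\xi_{ij}=n/2-m_1=\delta/2$.
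So $c-n$ is twice the sum of the fractional parts of the $t/2$ numbers
$N'\xi_{ij}$, and $n\le c<n+t$. From \eqref{bounds} we get
$\xi_{ij}>2m_im_j/n^2$, and hence $tN'\xi_{ij}>2nm_im_j$. If $u_{ij}\ge1$,
then $tu_{ij}\ge tN'\xi_{ij}/2>m_im_j$. If $u_{ij}=0$, then $2nm_im_j<t<n^2$,
so that $m_im_j<c$. This proves (E2) for $i,j\ge2$.

Finally, $\xi_{1i}\ge m_1m_i/(\delta S)\ge m_1m_i/(\delta+n)>m_i/4$, and
$r-1\le n-m_1<2n/3$. Therefore
\[
e_{1i}\ge d\xi_{1i}-(r-2)c
>\frac{n^3m_i}2-\frac{2n}3\Bigl(n+\frac{4n^2}9\Bigr)
\ge\Bigl(\frac{11n^3}{54}-\frac{2n^2}3\Bigr)m_i>\frac n2\,m_i>m_1m_i.
\]

\medskip\noindent
Case 3: $m_1=m_2>n/3$. Then $\delta=m_3+\cdots+m_r<m_1$. For $i,j\ge3$ put
\begin{equation}\label{c3}
e_{ij}=2m_im_j,\quad e_{1i}=e_{2i}=m_i\Bigl(\frac d2-\delta+m_i\Bigr),\quad
e_{12}=dm_1-\sum_{i\ge3}e_{1i}.
\end{equation}
Now (E1) is immediate, and $e_{1i}\ge m_i(n^3-n)\ge m_1m_i$. Moreover
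\[
e_{12}=dm_1-\frac{d\delta}2+2\sum_{3\le i<j}m_im_j.
\]
This is even, since $4$ divides $d$, and it is at least $dm_1/2\ge m_1^2$.
\end{proof}

\section{A system of parameters for $\oo(V_n)^{\SL}$}\label{single}
For $3\le r\le n$ let $d_r$ be the least multiple of $2(r-1)(r-2)$ that is at
least $2n^3$. Then $d_r<2n^3+2n^2$. For a stable partition $\mu$ with $r$
parts, form $H_\mu$ with the exponents of degree $d_r$ from Lemma
\ref{exponents}. For even $n$, form $H_\eps$ with $e_{12}=d_3n/2$, which
clearly satisfies (E1)--(E3). For odd $n$ put $H_\eps=0$. Define
\[
h_3=H_\eps+\sum_{\substack{\mu\ \mathrm{stable}\\ 3\ \mathrm{parts}}}H_\mu,
\qquad\qquad
h_r=\sum_{\substack{\mu\ \mathrm{stable}\\ r\ \mathrm{parts}}}H_\mu
\quad(4\le r\le n).
\]

\begin{theorem}\label{main}
If $K$ has characteristic $0$ or $p>n$, then $h_3,\ldots,h_n$ form a
homogeneous system of parameters of $\oo(V_n)^{\SL}$.
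\end{theorem}

For the proof we determine the common zeros of these invariants.

\subsection{The nullcone}
Let $V=V_{n_1}\oplus\cdots\oplus V_{n_s}$. A point of $V$ is {\it null} when
every homogeneous invariant of positive degree vanishes there. The null
points form the {\it nullcone}. We use Hilbert's criterion \cite{Hi} in the
following form.

\begin{proposition}\label{hilbert}
Let $\dim V\ge4$. If $\dim V-3$ homogeneous invariants of positive degree
have no common zero outside the nullcone, then they form a hsop of
$\oo(V)^{\SL}$.
\end{proposition}
\begin{proof}
We recall why this holds in every characteristic. The algebra
$\oo(V)^{\SL}$ is finitely generated, and the map from $V$ to its spectrum is
surjective \cite[Appendix 1C]{MFK}. So the given invariants generate an ideal
of finite codimension in it. By the graded Nakayama lemma the algebra is a
finite module over the ring that they generate. Since $\oo(V)$ is factorial
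and $\SL$ has no nontrivial characters, every invariant rational function is
a quotient of invariants. By Rosenlicht's theorem \cite{Ro} the transcendence
degree of $\oo(V)^{\SL}$ is therefore at least $\dim V-3$. Hence the given
invariants are algebraically independent.
\end{proof}

\begin{lemma}\label{limit}
Let $f\in V_n$ be divisible by $x^m$ and not by $x^{m+1}$, where $m\ge n/2$.
Then $f(\tau x,\tau^{-1}y)$ is a polynomial in $\tau$. Its value at $\tau=0$
is $0$ if $m>n/2$, and is a nonzero multiple of $(xy)^{n/2}$ if $m=n/2$.
\end{lemma}
\begin{proof}
The monomial $x^iy^{n-i}$ is multiplied by $\tau^{2i-n}$.
\end{proof}

An invariant has the same value at $f$ as at this limit.

\begin{proposition}\label{zeros}
Let $K$ have characteristic $0$ or $p>n$, and let $f\in V_n$ be nonzero.
\begin{itemize}
\item[(i)] If $f$ has a root of multiplicity greater than $n/2$, then $f$ is
null.
\item[(ii)] If $f$ has a root of multiplicity $n/2$, then $h_3(f)\ne0$, and
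$h_k(f)=0$ for $k>3$.
\item[(iii)] If $f$ is stable with $r$ distinct roots, then $h_r(f)\ne0$, and
$h_k(f)=0$ for $k>r$.
\end{itemize}
\end{proposition}
\begin{proof}
The numbers $|W_\mu|$ divide $n!$ and are nonzero in $K$. Part (i) follows
from Lemma \ref{limit}. In (ii) that lemma allows us to assume that $f$ has
type $\eps$. By Lemma \ref{value} we then have $H_\eps(f)\ne0$, and
$H_\mu(f)=0$ for all stable $\mu$.

In (iii), let $f$ have type $\mu$. By Lemma \ref{value} we have
$H_\mu(f)\ne0$, and $H_\nu(f)=0$ for all other stable $\nu$ with at least $r$
parts. It remains to show that $H_\eps(f)=0$ when $r=3$. A nonzero term of
$H_\eps(f)$ would divide the three roots into two sets, each of total
multiplicity $n/2$. One of these sets would be a single root, and $f$ would
not be stable.
\end{proof}

Propositions \ref{hilbert} and \ref{zeros} prove Theorem \ref{main} and
Proposition \ref{one}. We also see that, for $3\le r<n$, the $n-r$ equations
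$h_{r+1}=\cdots=h_n=0$ define the forms that are not stable or have at most
$r$ distinct roots.

The proof works for any exponents, provided that the summands of each $h_r$
have the same degree. For small $n$ this gives much smaller degrees. For the
quintic one can take
\[
\begin{array}{l|l|c}
\mu & \text{exponents} & d\\ \hline
(2,2,1) & e_{12}=6,\ e_{13}=e_{23}=2 & 4\\
(2,1,1,1) & e_{1i}=8,\ e_{ij}=2\ \ (i,j\ge2) & 12\\
(1,1,1,1,1) & e_{ij}=2 & 8
\end{array}
\]
and one recovers the classical degrees $4$, $8$, $12$.

\subsection{Small characteristic}
The only obstacle for $p\le n$ is the factor $|W_\mu|$. We remove its
$p$-part.

Let $q$ be twice the largest power of $p$ that does not exceed $\binom n2$.
For each $\mu$ used above, take a Sylow $p$-subgroup $P$ of $W_\mu$, and put
\[
g'_{uv}=\frac q{|P|}\sum_{\tau\in P}g_{\tau(u)\tau(v)}.
\]
The size of an orbit of $P$ on unordered pairs is a power of $p$ that divides
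$q/2$, so the $g'_{uv}$ are even integers. Hence $P$ fixes the monomial
$\prod_{u<v}[uv]^{g'_{uv}}$, and we can define
\[
H'_\mu=\sum_{\sigma\in S_n/P}\ \prod_{u<v}\,[\sigma(u)\sigma(v)]^{g'_{uv}}.
\]
Define $h'_r$ like $h_r$, with $H'_\mu$ in place of $H_\mu$.

\begin{proposition}\label{charp}
If $K$ has characteristic $p>0$, then $h'_3,\ldots,h'_n$ form a hsop of
$\oo(V_n)^{\SL}$. The degree of $h'_r$ is $qd_r<2n^5$.
\end{proposition}
\begin{proof}
The new graph is regular of valency $qd_r$. Again two vertices are adjacent
precisely when they lie in different blocks. By (E3) there are $qe_{ij}$
edges between $B_i$ and $B_j$. So Lemma \ref{value} holds for $H'_\mu$, with
exponents $qe_{ij}$ and with the factor $|W_\mu|/|P|$, which is nonzero in
$K$. The proof of Proposition \ref{zeros} goes through unchanged. Finally
$qd_r<n(n-1)(2n^3+2n^2)<2n^5$.
\end{proof}

\subsection{The degrees}
Invariants that behave like the $h_r$ cannot all have degree $o(n^3)$.

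\begin{proposition}\label{lower}
Let $n=20b-5$ and $r=5b$, where $b\ge2$ is an integer. If a homogeneous
invariant $h$ of degree $d>0$ vanishes at no stable form with precisely $r$
distinct roots, then $d>b^3/6$.
\end{proposition}
\begin{proof}
Let $\mu$ be stable with $r$ parts. The polynomial $h(\prod\lambda_i^{m_i})$
in the coefficients of the $\lambda_i$ vanishes only where some bracket
vanishes. The brackets are irreducible, so this polynomial is a nonzero
multiple of $\prod_{i<j}[\lambda_i\lambda_j]^{e_{ij}}$ for certain integers
$e_{ij}\ge0$. These satisfy (E1). By symmetry and unique factorization they
depend only on $m_i$ and $m_j$.

First let $\mu$ have one part $2r-3$ and $r-1$ parts $2$. Then $n-2m_1=1$,
and (E1) gives $\sum_{2\le i<j}e_{ij}=d/2$. This sum has $t/2$ equal terms,
where $t=(r-1)(r-2)$. So $d=tN$ for some integer $N>0$.

Next let $\mu$ have $3b-1$ parts $6$ and $2b+1$ parts $1$. Put
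\[
z_{ij}=e_{ij}-N\bigl((r-1)(m_i+m_j)-n\bigr).
\]
By (E1) and \eqref{rowsum} we have $\sum_{j\ne i}z_{ij}=0$ for all $i$. Write
$z'$, $z$, $z''$ for the values of $z_{ij}$ when $m_i+m_j$ is $2$, $7$, $12$,
respectively. Then
\[
2bz'+(3b-1)z=0,\qquad (2b+1)z+(3b-2)z''=0.
\]
Since $n>2(r-1)$ we have $z'>0$, and hence $z<0$. The first equation shows
that $b$ divides $z$. The second shows that $3b-2$ divides $7z$, because
$3(2b+1)-2(3b-2)=7$. As $\gcd(b,3b-2)$ divides $2$, it follows that $b(3b-2)$
divides $14z$. On the other hand $e_{ij}\ge0$ gives
$-z\le N(7(r-1)-n)<15bN$. Thus $N>(3b-2)/210\ge b/105$. Since $t\ge18b^2$,
we find $d>b^3/6$.
\end{proof}

\section{A system of parameters for several forms}\label{joint}
Let $V=V_{n_1}\oplus\cdots\oplus V_{n_s}$, where all $n_a\ge1$ and
$n=\sum n_a\ge3$. Then $\dim V=n+s$. Take disjoint sets $\Omega_a$ of sizes
$n_a$, and write $f_a=\prod_{u\in\Omega_a}\ell_u$. For a nonempty set
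$A\subseteq\{1,\ldots,s\}$ put $\Omega_A=\bigcup_{a\in A}\Omega_a$.

Consider a partition $\pi$ of some $\Omega_A$ into nonempty blocks
$B_1,\ldots,B_r$. For $a\in A$ put $m_{ia}=|B_i\cap\Omega_a|$ and
$\delta_{ia}=n_a-2m_{ia}$. Call $\pi$ {\it admissible} if there are positive
rational numbers $\omega_a$ $(a\in A)$ with sum $1$ such that the numbers
\[
\delta_i=\sum_{a\in A}\omega_a\delta_{ia}\qquad(1\le i\le r)
\]
are all positive or all zero. Since $\sum\delta_i=(r-2)\sum\omega_an_a$, we
have $r\ge3$ in the first case and $r=2$ in the second. To be definite, take
the $\omega_a$ with the smallest possible common denominator, and among these
the lexicographically first.

Call $\pi$ {\it balanced} if all $\delta_{ia}$ are zero. The {\it level} of
an admissible partition is $|A|$ if it is balanced, and $r+|A|-3$ otherwise.
An admissible partition with $r=2$ and $|A|=1$ is balanced, so all levels lie
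between $1$ and $n+s-3$.

For admissible $\pi$ put $m_i=\sum_a\omega_am_{ia}$. For
$u\in B_i\cap\Omega_a$ and $v\in B_j\cap\Omega_b$, where $i\ne j$, put
\[
\gamma_{uv}=\omega_a\omega_b\,
\frac{1/\delta_i+1/\delta_j}{1+\sum_l m_l/\delta_l}\quad\text{if }r\ge3,
\qquad\qquad
\gamma_{uv}=\frac{\omega_a\omega_b}{m_1}\quad\text{if }r=2.
\]
Then $\sum_{v\notin B_i}\gamma_{uv}=\omega_a$. For $r\ge3$ this follows from
Lemma \ref{rational}, and for $r=2$ from $m_1=m_2$.

Let $N_k$ be the least positive integer such that $N_k\gamma_{uv}$ is an even
integer for all admissible partitions of level $k$ and all $u,v$ in different
blocks. Define
\[
J_k=\sum_{\substack{\pi\ \mathrm{admissible}\\ \mathrm{of\ level}\ k}}\
\prod_{\{u,v\}}\,[uv]^{N_k\gamma_{uv}},
\]
where the product is over the unordered pairs that meet two blocks of $\pi$.
The term of $\pi$ has degree $N_k\omega_a$ in each factor of $f_a$, for
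$a\in A$. The permutations of the sets $\Omega_a$ permute the terms and
preserve $A$ and the $\omega_a$. So $J_k$ is an invariant with integer
coefficients, homogeneous of degree $N_k$.

\begin{theorem}\label{general}
In every characteristic, $J_1,\ldots,J_{n+s-3}$ form a homogeneous system of
parameters of $\oo(V)^{\SL}$.
\end{theorem}

A nonzero point $f=(f_1,\ldots,f_s)$, with chosen factorizations, determines
a partition $\pi(f)$. Here $A=\{a: f_a\ne0\}$, and two elements of $\Omega_A$
lie in the same block when their factors are proportional. By Proposition
\ref{hilbert}, the next two lemmas prove the theorem, and with it Proposition
\ref{several}.

\begin{lemma}
If $f$ is not null, then its orbit closure contains a point $f'\ne0$ such
that $\pi(f')$ is admissible.
\end{lemma}
\begin{proof}
Use the notation above for $\pi(f)$. Suppose first that there is an $i$ with
$\delta_{ia}\le0$ for all $a\in A$. We may assume that the factors in $B_i$
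are multiples of $x$. By Lemma \ref{limit} the orbit closure contains a point
$f'$ in which each component is zero or a multiple of a power of $xy$. Since
$f$ is not null, $f'\ne0$. The partition $\pi(f')$ is balanced, and hence
admissible.

Now suppose that for each $i$ there is an $a\in A$ with $\delta_{ia}>0$. Then
$r\ge2$, and we show that $\pi(f)$ itself is admissible. If $r=2$, then the
numbers $\delta_{1a}=-\delta_{2a}$ take both signs, so that some combination
of them with positive rational coefficients is zero.

Let $r\ge3$. If some nonnegative real numbers $\omega_a$ make all $\delta_i$
positive, then so do nearby positive rational numbers, and we are done.
Otherwise the minimax theorem, applied to the matrix $(\delta_{ia})$, gives
real numbers $y_i\ge0$, not all zero, with
\begin{equation}\label{dual}
\sum_i y_i\delta_{ia}\le0\qquad\text{for all }a\in A.
\end{equation}
Number the blocks so that $y_1\ge y_2\ge\cdots\ge y_r$, and choose $a$ with
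$\delta_{1a}>0$. Then
\[
\sum_iy_i\delta_{ia}\ge n_a\sum_iy_i-2y_1m_{1a}-2y_2(n_a-m_{1a})
=(y_1-y_2)\delta_{1a}+n_a\sum_{i\ge3}y_i.
\]
Hence $y_1=y_2>0$, and $y_i=0$ for $i\ge3$. Now \eqref{dual} says that
$m_{1a}+m_{2a}\ge n_a$ for all $a\in A$. Then $B_3$ is empty, a
contradiction.
\end{proof}

\begin{lemma}
If $\pi(f)$ is admissible of level $k$, then $J_k(f)\ne0$.
\end{lemma}
\begin{proof}
Let $\pi(f)$ be a partition of $\Omega_A$ with blocks $B_1,\ldots,B_r$. Its
own term in $J_k(f)$ is a product of nonzero brackets. We show that all other
terms vanish.

Let $\pi'$ be an admissible partition of $\Omega_{A'}$, with $r'$ blocks and
of level $k$, whose term is nonzero at $f$. This term has positive degree in
each factor of $f_a$ for $a\in A'$, so $A'\subseteq A$. Proportional factors
cannot lie in different blocks of $\pi'$. So each block of $\pi'$ is a union
of sets $B_i\cap\Omega_{A'}$, and $2\le r'\le r$.

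\medskip\noindent
Case 1: $\pi(f)$ is balanced. Then $r=r'=2$, and $\pi'$ is the restriction of
$\pi(f)$ to $\Omega_{A'}$. So $\pi'$ is balanced too, and $|A'|=k=|A|$. Hence
$\pi'=\pi(f)$.

\medskip\noindent
Case 2: neither partition is balanced. Then $r'+|A'|=r+|A|$. So $r'=r$ and
$A'=A$, and again $\pi'=\pi(f)$.

\medskip\noindent
Case 3: $\pi'$ is balanced and $\pi(f)$ is not. Then $|A'|=r+|A|-3$, so that
$r\le3$. If $r=3$, then $A'=A$, and one of the two blocks of $\pi'$ is a
single $B_i$. This gives $\delta_i=0$ for $\pi(f)$, whereas admissibility
requires $\delta_i>0$. If $r=2$, then $A'=A\setminus\{a\}$ for some $a$, and
$\delta_{1b}=0$ for all $b\in A'$. Now $0=\delta_1=\omega_a\delta_{1a}$, and
$\pi(f)$ is balanced after all. So this case does not occur.
\end{proof}

\end{document}
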